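\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}

\begin{document}

\begin{center}
{\Large\bf Tensionless conformal p-branes in $2p+2$ dimensions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:}
The tensionless p-brane with manifest conformal invariance is quantized on
the space generated from the momentum vacuum by local operators. With point
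splitting the BRST charge is nilpotent for all $p$ and $d$, and we determine
its full cohomology at ghost number zero. The physical states are polynomials
in the Wilson surfaces of a $p$-form, and the positive energy states of degree
one are unitary only for $d\leq 2p+2$. With a mode cutoff the known critical
value $d=2$ leaves an anomaly on excited states, whereas the constraints are
compatible on gauge invariant states precisely when $d=2p+2$. In this dimension
we construct an infinite tower of unitary conformal multiplets which are
physical in both regularizations.

\section{Introduction}

The ordinary tensionless string and p-brane can be quantized without any
condition on the space-time dimension $d$ \cite{LRSS,BZ,Boz}. The status of
their conformal symmetry is less clear. In the light-cone gauge it was found
to survive only on a topological spectrum \cite{ILST}. The conformal string,
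which realizes the symmetry linearly in $d+2$ dimensions, was found to have
the critical dimension $d=2$ \cite{GLSSU}. Saltsidis \cite{Sal} extended this
result to all $p\geq1$. In the vacuum annihilated by the momenta he obtained
an anomaly proportional to $(d-2)\sum_k1$, the sum running over all modes.

Recently Chen and Hu \cite{CH2} returned to the string. They showed that in
this vacuum a symmetric zeta function prescription removes the central terms,
so that no critical dimension follows, and that the conformal charges then
close on the BRST cohomology. In the highest weight vacuum they found the
conformal string to be anomalous for every $d$. For $p>1$ the algebra of the
ordinary brane has no nontrivial scalar central extension \cite{Boz,CH1}.
A related model, the string with gauged dilatations in $d$ dimensions, has been
studied by BRST methods in \cite{DM} and with light-cone wave functionals in
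\cite{RSY}. For the conformal model in the momentum vacuum we are thus left
with two answers, $d=2$ or arbitrary $d$. Both are read off from central terms,
and they differ by the value given to a divergent sum.

In this paper we let the operators act on the excited states and solve the
constraints, for every $p\geq1$. The outcome differs from both answers.
If the divergent sum is removed, we prove that the BRST charge is nilpotent as
an operator and we find all physical states of ghost number zero. Unitarity of
the first level then requires $d\leq2p+2$. If the sum is kept, $d-2$ turns out
to be the first of $p+1$ anomaly coefficients $d-2-2k$, $k=0,\ldots,p$.
Gauge invariant states see only the last one, and the critical dimension is
\begin{equation}
d=2p+2 . \label{main}
\end{equation}
This is four for the string and six for the membrane. In the dimension
(\ref{main}) there are infinitely many unitary conformal multiplets of physical
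states, whichever way the sum is treated.

Several of our tools are old. The rule $\delta(0)=0$ was used by DeWitt
\cite{DeW}, and the independence property of local functionals used below is
due to Fredenhagen and Rejzner \cite{FR}. It is known from loop equations that
the singular part of a functional Laplacian, acting on a Wilson loop, gives the
field equation of the gauge field \cite{Pol,AGV}. Surface equations were
discussed in connection with six-dimensional tensionless strings in \cite{Gan}.
The idea that a wave operator in $d+2$ dimensions descends to the light cone
only for a special weight goes back to Dirac \cite{Dir}; for forms see
\cite{BG}. The conformal invariance of the free $p$-form in $2p+2$ dimensions
is of course also well known. What we show is that these fields, and this
dimension, are forced by the quantum constraints of the brane.

Section \ref{sec2} defines the state space, proves nilpotency and finds the
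physical states of the ordinary brane. Section \ref{sec3} shows that the
conformal brane has the same cohomology, and examines unitarity.
Section \ref{sec4} treats the cutoff theory and derives (\ref{main}).

\section{The tensionless p-brane}\label{sec2}

The action $\int d^{p+1}\sigma\,V^aV^b\partial_ax\cdot\partial_bx$ of
\cite{HLU} leads to the constraints $P^2=0$ and $P\cdot\partial_\alpha x=0$,
$\alpha=1,\ldots,p$. As in \cite{Sal} the brane is a torus $T^p$, and $\int$
means integration over it. We take $p\geq1$ and $d\geq2$. The ghosts of the two
constraints are called $\bar e$ and $\xi^\alpha$.

We represent states by complex functionals of the fields
$q^I=(x^\mu,\xi^\alpha,\bar e)$, and the conjugate momenta $\pi_I$ by the left
derivatives $\delta/\delta q^I$. The vacuum, which is annihilated by all modes
of all momenta, is the constant $1$. After constant rescalings of the ghosts
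the BRST charge is
\begin{equation}
Q=s+\Delta,\qquad
\Delta=\half\int\bar e\,\eta^{\mu\nu}\pi_\mu\pi_\nu , \label{Qd}
\end{equation}
where $s=\int(sq^I)\pi_I$ is the odd derivation
\begin{equation}
sx=\xi\cdot\partial x,\qquad s\xi^\alpha=\xi\cdot\partial\xi^\alpha,\qquad
s\bar e=\xi\cdot\partial\bar e-(\partial\cdot\xi)\bar e . \label{sd}
\end{equation}

A {\em local} functional is the integral of a polynomial in the derivatives of
$x$, in the ghosts and in their derivatives, with coefficients that are smooth
functions of $\sigma$ and $x(\sigma)$. The state space $\cM_d$ consists of the
finite sums of products of local functionals. In particular it contains all
polynomials in the Fourier modes of the fields.

We will often use the following {\em independence property} \cite{FR}: if local
functionals $G_1,\ldots,G_m$ of definite parity are linearly independent modulo
constants, they obey no polynomial relation other than graded commutativity.
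To see this, let $t^{a_1\ldots a_n}G_{a_1}\cdots G_{a_n}$ be the part of highest
degree of a relation, with $t$ graded symmetric. Take functional derivatives at
$n$ distinct points. By locality no factor can be differentiated twice, so the
terms of lower degree drop out and
\[
t^{a_1\ldots a_n}\,\frac{\delta G_{a_1}}{\delta q(\sigma_1)}\otimes\cdots
\otimes\frac{\delta G_{a_n}}{\delta q(\sigma_n)}=0 .
\]
The fields and their derivatives at distinct points are independent variables.
By continuity in the $\sigma_j$ the equation is therefore an identity in $n$
independent sets of variables $(\sigma,q,\partial q,\ldots)$. The
$\delta G_a/\delta q$ are linearly independent, because a functional with
vanishing derivative is constant. Hence $t=0$.

The operator $s$ is of first order and is well defined on $\cM_d$ as it stands.
Only the terms quadratic in the momenta need a regulator. We replace
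\begin{equation}
\pi_I(\sigma)\pi_J(\sigma)\ \longrightarrow\
\int d^p\sigma'\,\delta_\ep(\sigma-\sigma')\,
\frac{\delta}{\delta q^I(\sigma)}\frac{\delta}{\delta q^J(\sigma')},
\qquad \kappa_\ep\equiv\delta_\ep(0), \label{reg}
\end{equation}
and call the resulting operator $\Delta_\ep$. Here $\delta_\ep$ is a smooth even
function of unit integral which tends to the delta function as $\ep\to0$.
Limits of functionals are taken at each fixed smooth configuration. There are
two basic examples. For a {\em mode cutoff},
$\delta_\ep=(2\pi)^{-p}\sum_{|k|<1/\ep}e^{ik\cdot\sigma}$, and
$(2\pi)^p\kappa_\ep$ is the divergent sum of \cite{Sal}. For
{\em point splitting}, $\delta_\ep$ vanishes in a neighborhood of the origin.
We use point splitting until Section \ref{sec4}.

The second derivative of a local functional is supported at $\sigma=\sigma'$.
With point splitting the two derivatives in (\ref{reg}) must therefore act on
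different factors of a product $G_1\cdots G_n$. Each of them gives a smooth
function of its argument. So the limit $\Delta=\lim\Delta_\ep$ exists, and it
replaces a pair of factors by a single local functional. Thus $Q$ maps $\cM_d$
to itself.

To compute $Q^2$ we describe the same operators algebraically. Let $\fg_r$ be
the space of local functionals of $q$ and $\pi$ which are homogeneous
polynomials of degree $r$ in $\pi$ and its derivatives. The graded Poisson
bracket, normalized by
$\{\pi_I(\sigma),q^J(\sigma')\}=\delta_I^J\delta(\sigma-\sigma')$, makes
$\fg=\bigoplus_r\fg_r$ a Lie superalgebra with
$\{\fg_r,\fg_{r'}\}\subset\fg_{r+r'-1}$. In particular $\fg_0$ is abelian and
$\mathfrak{h}=\mathbb{C}1\oplus\fg_1\oplus\fg_2\oplus\cdots$ is a subalgebra.
Let $\mathfrak{h}$ act on a vector $|0\rangle$ by $1|0\rangle=|0\rangle$ and
$\fg_r|0\rangle=0$ for $r\geq1$, and form the induced module
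$U(\fg)\otimes_{U(\mathfrak{h})}\mathbb{C}|0\rangle$. By the
Poincar\'e--Birkhoff--Witt theorem it is the free graded commutative algebra on
a complement of the constants in $\fg_0$. By the independence property this
is $\cM_d$.

The action $\widehat K$ of $K\in\fg_r$ on $G_1\cdots G_n|0\rangle$ is found by
commuting $K$ to the right. A term with fewer than $r$ brackets annihilates
$|0\rangle$, and a term with more than $r$ brackets is zero. What remains is the
sum over all choices of $r$ different factors, each choice being replaced by
$\{\cdots\{K,G_{i_1}\},\ldots,G_{i_r}\}$, with the usual signs. For $r=0$ this
is multiplication, for $r=1$ it is the first order operator, and for $r=2$ it is
the point split operator found above. Since an induced module is a
representation, and $\{Q,Q\}=0$ classically, we conclude:
\begin{result}{I}
On $\cM_d$ the graded commutator of $\widehat K$ and $\widehat{K'}$ is
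$\widehat{\{K,K'\}}$, for all $K,K'\in\fg$. In particular $Q^2=0$ for all $p$
and $d$.
\end{result}
The argument uses only locality and a division of the variables into
coordinates and momenta. Nilpotency is therefore a weak test, and we have to
look at the cohomology.

There are no states of negative ghost number. The cohomology $H^0(Q)$ thus
consists of the functionals $\Phi[x]$ with $s\Phi=0$ and $\Delta\Phi=0$. Write
$\Phi=R(G_1,\ldots,G_m)$ with $R$ a polynomial and $m$ minimal. Then the $G_a$
are linearly independent modulo constants. The polynomials $\partial_aR$ are
linearly independent as well, since otherwise $R$ would depend on fewer linear
combinations of its arguments. Expand the $sG_a$ in a basis of their span and
apply the independence property to $\sum_a\partial_aR\;sG_a=0$. This gives
$sG_a=0$, so every factor is separately invariant.

Let then $G[x]$ be an invariant local functional and put
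$\cE_\mu=\delta G/\delta x^\mu$. Under $\delta x=\zeta\cdot\partial x$ it
transforms as a density, $\delta\cE_\mu=\partial_\alpha(\zeta^\alpha\cE_\mu)$.
We use the standard homogeneity argument for natural operators \cite{KMS}.
Constant $\zeta$ show that $\cE_\mu$ has no explicit dependence on $\sigma$.
Vector fields which vanish at a point and are linear near it show that
$\cE_\mu$, as a polynomial in the variables
$\partial_{\alpha_1}\cdots\partial_{\alpha_r}x^\nu$ with $r\geq1$, transforms
with the determinant under $GL^+(p)$. From the diagonal matrices we learn that
each of the values $1,\ldots,p$ occurs exactly once among the indices $\alpha$
of each monomial. A reflection of one coordinate then changes the sign of
$\cE_\mu$, so the transformation law holds for all of $GL(p)$. A monomial with a
factor $\partial_\alpha\partial_\beta\cdots x^\nu$ is fixed by the transposition
of $\alpha$ and $\beta$, which has determinant $-1$. Its coefficient must
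vanish. The remaining monomials are
$\partial_1x^{\nu_1}\cdots\partial_px^{\nu_p}$, and the permutations force their
coefficients to be antisymmetric. Hence $\cE_\mu\,d^p\sigma=x^*f_\mu$ for some
$p$-forms $f_\mu$ on space-time. Integrating along the path $tx$ we obtain
\begin{equation}
G[x]-G[0]=\int_0^1dt\int x^\mu\,(tx)^*f_\mu=\int x^*A\equiv W_A[x]
\label{wilson}
\end{equation}
for a smooth $p$-form $A$. Conversely every such Wilson surface is invariant.
Note that the metric played no role in this argument.

Let $F=\dd A$. Then
$\delta W_A/\delta x^\mu=F(\partial_\mu,\partial_1x,\ldots,\partial_px)$, and
$W_A$ vanishes on constant maps. So $W_A=0$ if and only if $F=0$. The invariant
states therefore form the symmetric algebra $\Sym\cF$, where $\cF$ is the space
of smooth closed complex $(p+1)$-forms on space-time.

It remains to impose $\Delta\Phi=0$. For $F,F'\in\cF$ define a function of a
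point $x$ and of $p$ vectors $v_\alpha$ by
\[
C(F,F')=\eta^{\mu\nu}F(\partial_\mu,v_1,\ldots,v_p)\,
F'(\partial_\nu,v_1,\ldots,v_p).
\]
For $\Phi=R(W_{A_1},\ldots,W_{A_m})$ we have, with $v_\alpha=\partial_\alpha x$,
\begin{equation}
\Delta\Phi=\half\sum_{a,b}\partial_a\partial_bR\int\bar e\,C(F_a,F_b).
\label{cross}
\end{equation}
The values of $x$ and $\partial_\alpha x$ at a point are arbitrary, so
$\int\bar e\,C$ determines the function $C$. By the independence property
(\ref{cross}) vanishes exactly when
\begin{equation}
\cC R\equiv\sum_{a,b}\partial_a\partial_bR\otimes C(F_a,F_b)=0 ,
\label{pair}
\end{equation}
where $R=R(F_1,\ldots,F_m)$ is now regarded as an element of $\Sym\cF$. This
condition does not mix different degrees. We call the degree the {\em level}.
\begin{result}{II}
$H^0(Q,\cM_d)=\ker\cC\subset\Sym\cF$. Level zero is the vacuum, level one is all
of $\cF$, and the higher levels are restricted only by (\ref{pair}).
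\end{result}
For $d\leq p$ we have $\cF=0$. In particular, for $d=2$ and $p\geq2$ the vacuum
is the only physical state. In statements about the spectrum we assume from now
on that $d\geq p+1$.

\section{The tensionless conformal p-brane}\label{sec3}

The conformal p-brane \cite{Sal} has coordinates $X^M=(X^\mu,X^+,X^-)$ with
\[
u\equiv\half X^2=\half\eta_{\mu\nu}X^\mu X^\nu-X^+X^- ,
\]
and the constraints $P^2$, $X\cdot P$, $X^2$ and $P\cdot\partial_\alpha X$. We
work in the half space $X^+>0$, where the gauge $X^+=1$ can be reached.

The vacuum of \cite{Sal} is annihilated by all modes of $P$, $b^{-1}$ and $c^1$.
We complete its definition by letting $b^0$ and $b^{L_\alpha}$ annihilate it
too. States are then functionals of $X$ and of the anticommuting fields
$e,c,\xi^\alpha,b$. These are multiples of $c^{-1},c^0,c^{L_\alpha},b^1$ and have
ghost numbers $1,1,1,-1$. We define the state space $\cM$ as before, with
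coefficients smooth for $X^+>0$. The BRST charge is $Q=s+\Delta$, where now
\begin{gather}
sX=\xi\cdot\partial X+cX,\qquad s\xi^\alpha=\xi\cdot\partial\xi^\alpha,\qquad
sc=\xi\cdot\partial c,\nonumber\\
sb=u+\xi\cdot\partial b+2cb,\qquad
se=\xi\cdot\partial e-(\partial\cdot\xi)e+2ce,\label{sc}\\
\Delta=\int e\,D,\qquad D=\half\eta^{MN}\pi_M\pi_N+\pi_c\pi_b .\nonumber
\end{gather}

The normalizations can be checked from classical nilpotency. One finds $s^2=0$
on each field, and $\{\Delta,\Delta\}=0$ is immediate. In $\{s,\Delta\}$ the
terms with $\xi$ cancel because $eD$ is a density of weight one. Of the other
terms, $se$ contributes $2ceD$, and the bracket of $D$ with $s$ contributes
\[
e\left(c\,\pi^2+X\cdot\pi\,\pi_b-X\cdot\pi\,\pi_b+2c\,\pi_c\pi_b\right)=2ecD ,
\]
where $e^2=\pi_b^2=0$ was used. The sum is zero. The proof of (I) now applies
without change, and $Q^2=0$ on $\cM$. The generators
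$J_{MN}=\int(X_M\pi_N-X_N\pi_M)$ of $so(d,2)$ commute with $Q$.

To find the cohomology we introduce the variables
\[
\theta=\ln X^+,\qquad x^\mu=\frac{X^\mu}{X^+},\qquad
(\rho,\bar b,\bar e)=\frac{(u,b,e)}{(X^+)^2}.
\]
The map $X\mapsto(\theta,x,\rho)$ is a diffeomorphism of the half space onto
$\mathbb{R}^{d+2}$. On $x,\xi,\bar e$ the rules (\ref{sc}) reduce to (\ref{sd}).
Moreover $\dd X^+$ is null and orthogonal to the $\dd x^\mu$, and
\begin{equation}
\eta^{MN}\partial_Mx^\mu\,\partial_Nx^\nu=(X^+)^{-2}\eta^{\mu\nu}.\label{metric}
\end{equation}
So on functionals of $x,\xi,\bar e$ the operator $\Delta$ reduces to the one in
(\ref{Qd}). Thus $(\cM_d,Q)$ is a subcomplex of $(\cM,Q)$.

The other variables form contractible pairs \cite{BBH}. We trade $c$ and $\rho$
for
\[
\tilde c=s\theta=c+\xi\cdot\partial\theta,\qquad
\tilde\rho=s\bar b=\rho+\xi\cdot\partial\bar b .
\]
This substitution is invertible. It preserves the class of local functionals,
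since Taylor series in $\xi\cdot\partial\bar b$ terminate. Let $h$ be the odd
derivation with $h\tilde c=\theta$ and $h\tilde\rho=\bar b$ which annihilates the
other fields. Then $sh+hs$ generates the common rescaling of
$\theta,\tilde c,\bar b,\tilde\rho$. Denote by $G_t$ the functional $G$ with
these four fields multiplied by $t$. The rescaling commutes with $s$, and so
\[
G-G_0=s\int_0^1\frac{dt}{t}\,(hG)_t+\int_0^1\frac{dt}{t}\,(hsG)_t .
\]
For local $G$ both integrals converge to local functionals, because $h$ supplies
a factor $\theta$ or $\bar b$. Also $G_0\in\cM_d$. Let $L_d$ and $L$ be the
spaces of local functionals modulo constants in the two theories. We have shown
that the inclusion $L_d\subset L$ induces an isomorphism in $s$-cohomology.

Now filter $\cM_d$ and $\cM$ by the number $n$ of local factors. The operator
$s$ preserves the filtration and $\Delta$ lowers it. By the independence
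property the successive quotients are the graded symmetric powers $\Sym^nL_d$
and $\Sym^nL$, with differential $s$. Over $\mathbb{C}$ the cohomology of a
symmetric power is the symmetric power of the cohomology, so the inclusion
induces an isomorphism on each quotient. By induction and the five lemma it does
so on each step of the filtration. Every state lies in a finite step, and
therefore $H(Q,\cM)\cong H(Q,\cM_d)$.

At ghost number zero the inverse of this isomorphism is obtained by setting the
ghosts to zero and putting $u=0$, $X^+=1$. Indeed, this restriction is the
identity on the functionals $\Phi[x]$, and by (\ref{sc}) it annihilates all
$Q$-exact states. On the cone $u=0$ the $J_{MN}$ act on $x^\mu$ as the conformal
Killing vectors $Y$. Hence they send $W_A$ to $W_{\mathcal{L}_YA}$.
\begin{result}{III}
For all $p$ and $d$ the BRST charge of the conformal p-brane is nilpotent on
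$\cM$, and its cohomology agrees with that of the ordinary tensionless p-brane
at every ghost number. In particular $H^0(Q,\cM)=\ker\cC$. The conformal algebra
acts on this space through Lie derivatives on $\cF$.
\end{result}

We next look for states of positive energy. Choose orthonormal coordinates with
$X^2=Z_1^2+\cdots+Z_d^2-T_1^2-T_2^2$. On the cone put
\[
z_i=\frac{Z_i}{T_1+iT_2}=e^{-i\tau}n_i,\qquad n\in S^{d-1}.
\]
These are smooth complex functions of $x$, and
$\dd z\cdot\dd z=e^{-2i\tau}(\dd n^2-\dd\tau^2)$ is a nowhere vanishing multiple
of the Minkowski metric. So the $\dd z_i$ form a complex coframe. The $z_i$ are
defined in the same way as the $x^\mu$, with the complex null coordinate
$T_1+iT_2$ in place of $X^+$. The complexified $so(d,2)$ therefore acts on them
by the usual conformal Killing vectors. The dilatation
$z\cdot\partial_z=i\partial_\tau$ is the conformal energy $E$, and the
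translations $\partial/\partial z_i$ are the operators which lower it.

A form annihilated by all lowering operators has constant coefficients in the
coframe $\dd z_i$. Hence the lowest weight vectors of $\cF$ are the constant
linear combinations of
\begin{equation}
\dd z_{i_0}\wedge\cdots\wedge\dd z_{i_p}. \label{lowest}
\end{equation}
They have $E=p+1$ and form the representation $\Lambda^{p+1}$ of $so(d)$. Let
$\cS\subset\cF$ be the module they generate. It consists of forms polynomial in
$z$. Any nonzero submodule of $\cS$ contains a lowest weight vector, as one sees
by differentiating. So each irreducible component of $\Lambda^{p+1}$ generates
an irreducible module, and these are the only lowest weight submodules of $\cF$.

We need the following case of the classification of unitary lowest weight
modules \cite{EHW,Jak} (see \cite{Min} for the bounds in physical notation). Let
$d\geq3$. The irreducible module whose lowest states have energy $E$ and form a
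component of $\Lambda^k$, $0<k<d$, is unitary if and only if
$E\geq\max(k,d-k)$. For $k=d$ the lowest state is a scalar, and the condition is
$E=0$ or $E\geq(d-2)/2$. In our case $E=k=p+1$.
\begin{result}{IV}
Let $d\geq\max(3,p+1)$. The physical states at level one contain a nonzero
unitary lowest weight module if and only if $d\leq2p+2$. In that case all of
$\cS$ is unitary.
\end{result}

\section{The critical dimension}\label{sec4}

We now keep $\kappa_\ep$, as is done in \cite{GLSSU,Sal}. We assume only that
$\kappa_\ep$ does not tend to zero. The two derivatives in (\ref{reg}) can then
act on the same local factor, and we first compute this contribution.

Let $A$ be a $k$-form on the half space, $0\leq k\leq p$, and let
$\omega=\dd\sigma^{k+1}\wedge\cdots\wedge\dd\sigma^p$. We write $i_M$ for
contraction with $\partial/\partial X^M$ and put $\dv=\eta^{MN}i_M\partial_N$,
so that $\dd\dv+\dv\dd=\Box$. The second variation of $\int X^*A\wedge\omega$ in
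the directions $U,U'$ is
\begin{multline*}
\int\Big[U^MU'^N X^*(\partial_M\partial_NA)
+U^M\dd U'^N\wedge X^*(i_N\partial_MA)\\
+U'^N\dd U^M\wedge X^*(i_M\partial_NA)
+\dd U^M\wedge\dd U'^N\wedge X^*(i_Ni_MA)\Big]\wedge\omega .
\end{multline*}
To apply $\Delta_\ep$ we replace $U^M(\sigma)U'^N(\sigma')$ by
$\half\eta^{MN}e(\sigma)\delta_\ep(\sigma-\sigma')$. The last term drops out
because $\eta^{MN}i_Ni_M=0$. The two middle terms together contain the total
derivative of the kernel along the diagonal, where the kernel equals
$\half\kappa_\ep e$. After a partial integration we get the exact formula
\begin{equation}
\Delta_\ep\int X^*A\wedge\omega
=\half\kappa_\ep\int e\,X^*(\Box A-\dd\dv A)\wedge\omega
=\half\kappa_\ep\int e\,X^*(\dv\dd A)\wedge\omega . \label{hess}
\end{equation}

Let $\approx$ denote equality on the configurations with $u=0$ and $b=c=\xi=0$.
Take a $k$-form $B$ with $X^Mi_MB=0$ which scales with weight $\lambda$ under
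$X\to tX$. Its components are then homogeneous of degree $\lambda-k$, and
\[
\Box(uB)=(d+2+2\lambda-2k)B+u\,\Box B,\qquad \dv(uB)=u\dv B .
\]
With the notation $X^*B\wedge\omega=\beta\,d^p\sigma$, equation (\ref{hess})
gives
\begin{equation}
\Delta_\ep\int u\beta\approx\half\kappa_\ep(d+2+2\lambda-2k)\int e\beta .
\label{uB}
\end{equation}

We can now test nilpotency. To allow for different orderings we put
\[
Q_\ep=s+\Delta_\ep+a_\ep\int c ,
\]
with an arbitrary constant $a_\ep$. Symmetric ordering of the terms
$cX\cdot\pi$, $2cb\pi_b$ and $2ce\pi_e$ gives
$a_\ep=\half(d+2-2-2)\kappa_\ep$, which is the hermitian choice of \cite{Sal}.
At finite $\ep$ the operator $\Delta_\ep$ also produces double integrals with a
smooth kernel. Both $s$ and $\Delta_\ep$ are defined on these, so $Q_\ep^2$ makes
sense on $\cM$. We have $s^2=0$, and $\Delta_\ep^2=0$ because the $e(\sigma)$
anticommute. Thus
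\begin{equation}
Q_\ep^2=s\Delta_\ep+\Delta_\ep s+a_\ep\int\xi\cdot\partial c
-a_\ep\iint e(\sigma)\,\delta_\ep(\sigma-\sigma')\frac{\delta}{\delta b(\sigma')}.
\label{Q2}
\end{equation}
On the vacuum only the third term contributes, and nilpotency requires
$a_\ep\to0$. For the hermitian choice this is the condition $d=2$ of \cite{Sal}.

Consider however the excited states $\chi=\int b\beta$. Since $X^Mi_MB=0$, no
derivative of $c$ occurs in $s\beta$, and
\[
s\chi=\int u\beta+(2+\lambda)\int cb\beta+(\mbox{terms containing }\xi).
\]
Under $\Delta_\ep$ the first term gives (\ref{uB}). The second gives
$-(2+\lambda)\kappa_\ep\int e\beta$ through $\pi_c\pi_b$, and everything else is
$\approx0$. Next, $\Delta_\ep\chi$ is linear in $b$. Each term of
$s\Delta_\ep\chi$ therefore contains $b$ or $u$ and is $\approx0$. The weight
$\lambda$ cancels in the sum, and for constant $e$ we find
\begin{equation}
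Q_\ep^2\chi\approx\left[\half(d-2-2k)\kappa_\ep-a_\ep\right]e\int\beta,
\qquad k=0,\ldots,p . \label{tower}
\end{equation}
For $k=0$ take $B=1$. For $k=1$ take $B=X^0\dd X^1-X^1\dd X^0$. In both cases
$\int\beta\neq0$ on the configuration with $u=0$, $X^+=1$, $X^0=\cos\sigma^1$,
$X^1=\sin\sigma^1$ and the other $X^\mu$ zero. The two square brackets differ by
$\kappa_\ep$, so they cannot both tend to zero.
\begin{result}{V}
If $\kappa_\ep$ does not tend to zero, there is no $d$ and no choice of $a_\ep$
for which $Q_\ep^2\to0$ on all of $\cM$. This includes $d=2$, and the failure
occurs already on states polynomial in the fields.
\end{result}

The two states just used are not gauge invariant. The constraints $X\cdot P$ and
$P\cdot\partial_\alpha X$ need no regulator, so we may solve them first and
impose $P^2$ on the solutions, in the manner of Dirac. As in Section \ref{sec3},
the constraint $X^2$ is imposed by identifying two functionals which agree on the
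cone. The remaining condition is
\begin{equation}
\lim_{\ep\to0}\Delta_\ep\Phi\approx0\qquad\mbox{for all }e. \label{dirac}
\end{equation}
We call the constraints {\em compatible} if (\ref{dirac}) respects this
identification, that is, if it holds for every invariant $\Phi[X]\in\cM$ which
vanishes on the cone.

A functional invariant under local rescalings satisfies $\Phi[X]=\Phi[X/X^+]$,
so it depends only on the $d+1$ fields $(x,\rho)$. The argument which led to
(\ref{wilson}) shows that, if it is also reparametrization invariant, then
$\Phi=R(W_{A_1},\ldots,W_{A_m})$, where the $A_a$ are $p$-forms in the variables
$(x,\rho)$. Using $\dd\rho\wedge A'=\dd(\rho A')-\rho\,\dd A'$ and Taylor's
formula, we can write each of them, up to an exact form, as
\[
A=A^0+\rho\bar B=A^0+uB .
\]
Here $A^0$ is a form in $x$ alone, and $B=(X^+)^{-2}\bar B$ satisfies $X^Mi_MB=0$
and has $\lambda=-2$. Put $F=\dd A^0$, and let $B^0$ be the pullback of $\bar B$
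to $\rho=0$. Both $A^0$ and $B^0$ are arbitrary $p$-forms on space-time. The
restriction of $\Phi$ to the cone is $R(F_1,\ldots,F_m)\in\Sym\cF$.

There are three contributions to $\Delta_\ep\Phi$. If both derivatives act on a
term $W_{uB}$ we use (\ref{uB}) with $k=p$ and $\lambda=-2$. If both act on
$W_{A^0}$ we use (\ref{hess}). Since $i_-F=\partial_-F=0$, only $\eta^{\mu\nu}$
contributes to $\dv F$. On forms in $x$ and $X^+$ the vector field
$\partial/\partial X^\mu$ acts as $(X^+)^{-1}\partial/\partial x^\mu$. The extra
term $\dd(1/X^+)\wedge i_\nu F$ in its Lie derivative is removed by
$\eta^{\mu\nu}i_\mu i_\nu=0$. So the divergence of $F$ in $d+2$ dimensions is
$(X^+)^{-2}$ times its divergence in $d$ dimensions, which is what $\dv F$ will
mean from now on. Finally, if the derivatives act on different factors the limit
exists as in Section \ref{sec2}. On the cone $\delta W_{uB}/\delta X^M$ is
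proportional to $X_M$, while $X^M\delta W_A/\delta X^M=0$ by scale invariance.
Hence $B$ drops out of these terms, and by (\ref{metric}) they reduce to
(\ref{cross}). Altogether
\begin{align}
\Delta_\ep\Phi\approx{}&\half\kappa_\ep\sum_a\partial_aR\int\bar e\;
x^*\!\left[\dv F_a+(d-2p-2)B^0_a\right]\nonumber\\
&+\half\sum_{a,b}\partial_a\partial_bR\int\bar e\,C(F_a,F_b)+o(1).
\label{master}
\end{align}

If $d\neq2p+2$, the state $W_{uB}$ with $B^0\neq0$ vanishes on the cone but
violates (\ref{dirac}). If $d=2p+2$, the two sums in (\ref{master}) depend only
on the element $R\in\Sym\cF$, and the constraints are compatible.

To solve (\ref{dirac}) in the latter case, pass to a sequence along which
$\kappa_\ep$ tends to infinity or to a nonzero number. If it tends to infinity,
the first sum must vanish, and then so must the second. If the limit is finite we
use the independence property. The integrands of the two sums have different
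degrees in $\partial_\alpha x$, namely $p$ and $2p$, so again the sums vanish
separately. The conditions are therefore (\ref{pair}) and
\begin{equation}
\cD R\equiv\sum_a\partial_aR\otimes\dv F_a=0 . \label{maxwell}
\end{equation}
Writing $R$ with a minimal number of variables, so that the $\partial_aR$ are
linearly independent, we see that (\ref{maxwell}) is Maxwell's equation for each
$F_a$.

For $d\neq2p+2$ one might try to avoid the inconsistency by fixing the gauge
first, that is, by using the cutoff in the theory of Section \ref{sec2}. This
amounts to putting $B=0$ in (\ref{master}), and it gives $\cC R=\cD R=0$ in any
dimension. But the conformal symmetry is then lost. On $(p+1)$-forms the
divergence for the metric $e^{2f}\eta$ is
\begin{equation}
e^{-2f}\left(\dv+(d-2p-2)\,i_{\nabla f}\right). \label{weyl}
\end{equation}
For a conformal Killing vector with $\mathcal{L}_Y\eta=2\Omega\eta$ this implies
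\[
\dv\mathcal{L}_YF=(\mathcal{L}_Y+2\Omega)\dv F-(d-2p-2)\,i_{\nabla\Omega}F .
\]
If $\cD R=0$ it follows that
\begin{equation}
\cD\,\mathcal{L}_YR=-(d-2p-2)\sum_a\partial_aR\otimes i_{\nabla\Omega}F_a .
\label{boost}
\end{equation}
For the conformal boosts $\nabla\Omega$ is an arbitrary constant vector. So for
$d\neq2p+2$ the right hand side vanishes for all $Y$ only if
$\sum_a\partial_aR\otimes F_a=0$, which means that $R$ is constant. For $d=2p+2$
equation (\ref{boost}) shows that $\ker\cD$ is invariant, and $\ker\cC$ is
invariant by (III). We have arrived at our main result.
\begin{result}{VI}
Let $p\geq1$ and $d\geq p+1$, and suppose that $\kappa_\ep$ does not tend to
zero. The constraints of the conformal p-brane are compatible if and only if
$d=2p+2$. The physical states are then the polynomials in solutions of
$\dd F=\dv F=0$ which satisfy (\ref{pair}), and they form a representation of
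$so(d,2)$. In any other dimension the only conformally invariant subspace of
physical states of the gauge fixed theory is that spanned by the vacuum.
\end{result}

We finally exhibit a unitary spectrum for $d=2p+2$. The forms (\ref{lowest}) are
divergence free for the metric $\dd z\cdot\dd z$. By (\ref{weyl}), which holds
also for complex $f$, they solve Maxwell's equations, and hence so does all of
$\cS$. Consider
\[
\mathcal{H}=\Sym\cS\cap\ker\cC .
\]
By (\ref{master}) its elements satisfy (\ref{dirac}) for every regulator
(\ref{reg}), whatever the behavior of $\kappa_\ep$. By (III) they are distinct
BRST classes of the point split theory. By (IV) the Fock space $\Sym\cS$ has a
positive definite invariant inner product, and this restricts to the invariant
subspace $\mathcal{H}$.

To see that no level of $\mathcal{H}$ is empty, take
\[
F_*=(\dd z_1+i\,\dd z_2)\wedge(\dd z_3+i\,\dd z_4)\wedge\cdots\wedge
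(\dd z_{2p+1}+i\,\dd z_{2p+2}).
\]
Its factors are null and mutually orthogonal, and the one-form
$F_*(\,\cdot\,,v_1,\ldots,v_p)$ is a linear combination of them. Hence
$C(F_*,F_*)=0$, and every power $F_*^n\in\Sym^n\cS$ satisfies (\ref{pair}). This
power is annihilated by the lowering operators and is a highest weight vector of
$so(d)$.
\begin{result}{VII}
For $d=2p+2$ the space $\mathcal{H}$ is physical for every regulator (\ref{reg})
and is a unitary positive energy representation of $so(d,2)$. For each $n\geq1$
it contains a multiplet with lowest energy $n(p+1)$ and $so(d)$ weight
$(n,\ldots,n)$.
\end{result}
For the string in four dimensions level one is the photon. In this case
$C(F,F)=F^\mu{}_\nu F_{\mu\nu'}v^\nu v^{\nu'}$. The traceless part of this tensor
is the Maxwell stress tensor and its trace is proportional to the Lagrangian.
Condition (\ref{pair}) thus says that no pair of photons in the state can be
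annihilated by either of these two operators.

To summarize, the dimension $2p+2$ is singled out in both treatments of the
divergent sum. It is the upper limit for unitarity of the first level when the
sum is removed, and it is the only dimension in which the constraints are
compatible when the sum is kept. These statements concern the bosonic brane, the
states generated from the momentum vacuum by finitely many local operators, and
regulators of the form (\ref{reg}), which leave the first order constraints
untouched. They do not cover other vacua, or the light-cone state spaces of
\cite{ILST,RSY}. The inner product on $\mathcal{H}$ comes from representation
theory, and we have not derived it from a functional measure. The spectrum of
the spinning brane, for which \cite{Sal} finds $d=2-2N$, remains to be examined
in the same way.

\end{document}
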